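\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Conjugacy classes in affine groups]{Conjugacy classes in affine groups and the non-coprime $k(GV)$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a primitive linear group on a finite vector space $V$. We prove that, with finitely many exceptions, the affine group $GV$ has more than $|V|$ conjugacy classes only when it is $\AGL(n,q)$ with $n\ge2$. This extends bounds of Fulman and Guralnick from classical groups on their natural modules to all primitive groups. We deduce a bound for all completely reducible groups. It gives $k(GV)\le c^n|V|$ in dimension $n$, as asked by Guralnick and Mar\'oti, and it determines the maximum of $k(GV)$ in every dimension over every sufficiently large field.
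\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite vector space over the prime field $\F_p$, let $G\le\GL(V)$, and let $k(GV)$ be the number of conjugacy classes of the affine group $GV$. When $p$ does not divide $|G|$, the $k(GV)$ theorem \cite{Sc} says that $k(GV)\le|V|$. The non-coprime $k(GV)$ problem \cite[Problem 1.1]{GT} asks how much of this survives when $G$ is only assumed to be completely reducible.

Fulman and Guralnick \cite{FG2} computed $k(GV)$ for the general linear, unitary, symplectic and orthogonal groups on their natural modules. They found that $q^n<k(\AGL(n,q))<2q^n$ for $n\ge2$, while the other families satisfy $k(GV)\le|V|$ outside a short list. They single out as the general goal a bound $k(GV)<c|V|$, with $c$ absolute, under a suitable hypothesis. Before that, Guralnick and Tiep \cite{GT} had treated many almost quasisimple groups, and Guralnick and Mar\'oti \cite{GM} had proved $k(GV)\le\max\{|V|,2^{1344}\}$ for primitive $G$ with nilpotent generalized Fitting subgroup. Results on imprimitive modules are due to Keller \cite{K}, and on wreath products to Hung, Mar\'oti and Mart\'inez Madrid \cite{HMM}.

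We show that primitivity is a sufficient hypothesis, and that $\AGL(n,q)$ is the only infinite family of exceptions to $k(GV)\le|V|$. Here a \emph{primitive} linear group is an irreducible one which preserves no decomposition of $V$ into two or more nonzero direct summands.

\begin{theorem}\label{A}
There is an absolute constant $M$ such that the following holds. Let $G$ be a primitive subgroup of $\GL(V)$, or a subnormal subgroup of one.
\begin{enumerate}
\item If $|V|>M$, then $k(GV)\le|V|$, unless $G=\GL(n,q)$ with $n\ge2$ and $V$ is its natural module.
\item Unless $\SL(n,q)\le G\le\GaL(n,q)$ for some identification $V=\F_q^n$ with $n\ge1$, we have $k(GV)=|V|/|G|+o(|V|)$ as $|V|\to\infty$, uniformly in $G$.
\end{enumerate}
In particular $k(GV)<c|V|$ for an absolute constant $c$, and $c=2$ will do when $|V|>M$.
\end{theorem}

Irreducibility alone is not enough, since $G=\GL(2,q)\wr C_t$ has $k(GV)\ge(q^2+q-1)^t/t$. The next theorem shows that the only obstructions come from general linear groups and from summands of bounded size.

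If $G$ is completely reducible, we can write $V=W_1\oplus\dots\oplus W_t$, where $G$ permutes the $W_i$ and the stabilizer of $W_i$ induces a primitive group $H_i$ on it. Put $\rho(n,q)=k(\AGL(n,q))/q^n$ and
\begin{equation}\label{rho}
\rho_i=\begin{cases}\rho(n,q)&\text{if $W_i=\F_q^n$ with $n\ge2$ and $\GL(n,q)\le H_i\le\GaL(n,q)$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Then $1\le\rho_i<2$.

\begin{theorem}\label{B}
There are absolute constants $M$ and $c$ such that every completely reducible $G\le\GL(V)$ satisfies
\[ k(GV)\le c^{t_0}\,|V|\prod_{i=1}^t\rho_i\qquad\text{and}\qquad k(G)\le c^{t_0}\,|V|,\]
where $t_0$ is the number of $i$ with $|W_i|\le M$.
\end{theorem}

When $t_0=0$, the first bound is attained by direct products of general linear groups.

\begin{cor}\label{C}
There are absolute constants $M$ and $c$ such that the following hold for every completely reducible $G\le\GL(n,q)$, with $V=\F_q^n$.
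\begin{enumerate}
\item $k(GV)\le c^n|V|$.
\item If $q>M$, then $k(G)\le|V|$. If in addition $G$ is $p$-solvable, then $k(GV)\le|V|$.
\item If $q>M$ and $n\ge2$, then
\[ k(GV)\le\begin{cases}(q^2+q-1)^{n/2}&\text{for $n$ even,}\\ (q^3+q^2-1)(q^2+q-1)^{(n-3)/2}&\text{for $n$ odd.}\end{cases}\]
Equality holds exactly when $G$ is conjugate to $\GL(2,q)^{n/2}$, respectively to $\GL(3,q)\times\GL(2,q)^{(n-3)/2}$.
\end{enumerate}
\end{cor}

For $p$-solvable groups, part (1) is due to Kov\'acs and Robinson \cite{KR}, and Liebeck and Pyber \cite{LP} obtained $c=103$. Guralnick and Mar\'oti \cite[Section 1]{GM} asked whether (1) holds in general, whether one can usually take $c=1$, and whether $k(G)\le|V|$ always holds. Our results answer the first two questions, and the third over all but finitely many fields.

We use the classification of finite simple groups, but not the coprime $k(GV)$ theorem. We do not compute $M$ or $c$, so the finitely many exceptions in Theorem \ref{A} are not listed. Some do occur: $k(\operatorname{ASp}(6,2))=67$ by \cite{FG2}. We have not been able to decide whether the inequality in Corollary \ref{C}(3) holds for $q\le M$.

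Section \ref{prelim} collects counting lemmas and facts about simple groups. Section \ref{linear} deals with groups between $\SL(n,q)$ and $\GaL(n,q)$. Section \ref{prim} proves Theorem \ref{A}, and Section \ref{cr} proves Theorem \ref{B} and Corollary \ref{C}.

\section{Preliminaries}\label{prelim}

Section \ref{cosets} is about counting classes in a coset, Section \ref{known} records what we need from \cite{FG2}, and Section \ref{simple} concerns simple groups. Throughout, $C$ is an absolute constant whose value may change from one occurrence to the next.

\subsection{Classes in a coset}\label{cosets}

Let $y$ be an element of some finite group normalizing a subgroup $X$. Write $k_y(X)$ for the number of orbits of $X$ acting by conjugation on $yX$. By the orbit counting lemma, $|X|k_y(X)$ is the number of commuting pairs in $yX\times X$. So $k_y(X)$ is the average of $|C_X(z)|$ over $z\in yX$, and it is also the number of $y$-invariant classes of $X$. In particular $k_y(X)\le k(X)$.

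The first part of the next lemma is in \cite{Ga}. The use of invariant classes of a normal subgroup, as in the other two parts, follows Keller \cite{K}.

\begin{lemma}\label{basic}
Let $Y\le X$.
\begin{enumerate}
\item $k(X)\le|X:Y|\,k(Y)$ and $k(Y)\le|X:Y|\,k(X)$.
\item If $Y$ is normal and $y$-invariant, then $k_y(X)\le k_y(X/Y)\max_{z\in yX}k_z(Y)$. In particular $k(X)\le k(X/Y)k(Y)$.
\item If $Y$ is normal, then $k(X)\le k(Y)/|X:Y|+2\sum_g k_g(Y)$, where $gY$ runs over representatives of the nontrivial classes of $X/Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), there are $k_y(X/Y)$ cosets $zY$ which together meet every $X$-orbit on $yX$, and $zY$ consists of $k_z(Y)$ orbits of $Y$. In the same way, at most $\sum_gk_g(Y)$ classes of $X$ lie outside $Y$. The number inside $Y$ is the average of $k_x(Y)$ over $xY\in X/Y$, which is at most $k(Y)/|X:Y|+\sum_gk_g(Y)$. This gives (3).
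\end{proof}

For $x\in B\le\GL(V)$, put $[x,V]=(x-1)V$, and let $\omega(x)$ be the number of orbits of $C_B(x)$ on $V/[x,V]$. By \cite[Lemma 2.1]{FG2},
\begin{equation}\label{orbit}
k(BV)=\sum_x\omega(x),
\end{equation}
where $x$ runs over class representatives of $B$. We have $\omega(x)\le|C_V(x)|$, and $\omega(1)$ is the average of $|C_V(x)|$ over $B$. Summing again over class representatives, we get
\begin{equation}\label{crude}
\frac{|V|}{|B|}\le k(BV)\le\frac{|V|}{|B|}+2\sum_{x\ne1}|C_V(x)|.
\end{equation}
We also need \eqref{orbit} for cosets.

\begin{lemma}\label{pairs}
If $y\in\GL(V)$ normalizes $B\le\GL(V)$, then
\[ k_y(BV)=\frac1{|B|}\sum_{(z,x)}\bigl|V:[z,V]+[x,V]\bigr|,\]
where $(z,x)$ runs over the commuting pairs in $yB\times B$.
\end{lemma}

\begin{proof}
The $V$-orbits on $zV$ correspond to the elements of $V/[z,V]$. So the $BV$-orbits which meet $zV$ correspond to the $C_B(z)$-orbits on $V/[z,V]$. An element $x\in C_B(z)$ has $|V:[z,V]+[x,V]|$ fixed points there. Now apply the orbit counting lemma and sum over the $B$-orbits on $yB$.
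\end{proof}

If $z\in\GaL(n,q)$ induces a nontrivial field automorphism, then fixed vectors of $z$ which are independent over the fixed field are independent over $\F_q$. So, for $V=\F_q^n$,
\begin{equation}\label{semi}
|C_V(z)|\le|V|^{1/2}.
\end{equation}
Hence every nonidentity element of $\GaL(n,q)$ fixes at most $|V|q^{-1/2}$ vectors.

\subsection{Classical groups on natural modules}\label{known}

The first two bounds below are from \cite{MR} and \cite{FG1}. The rest are from \cite[Sections 3--6]{FG2}.

\begin{lemma}\label{FG}
\begin{enumerate}
\item $k(\GL(n,q))\le q^n$ and $k(\SL(n,q))\le2.5q^{n-1}$. For $B=\GL(n,q)$ on its natural module, $\omega(x)\le n+1$ for all $x$.
\item $1<\rho(n,q)<q/(q-1)$ for $n\ge2$. Also $k(\AGL(2,q))=q^2+q-1$ and $k(\AGL(3,q))=q^3+q^2-1$.
\item Let $\SL(n,q)\le G\le\GL(n,q)$ and $V=\F_q^n$, with $q^n>9$. If $n=1$ or $G\ne\GL(n,q)$, then $k(GV)\le q^n$.
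\item Let $I$ be $\operatorname{GU}(d,Q)$, $\Sp(d,Q)$ or $\operatorname{O}^\epsilon(d,Q)$, where in the last case $d$ is even if $Q$ is. If $U$ is the natural module, then $k(IU)\le60\,Q\,|U|^{1/2}$.
\end{enumerate}
\end{lemma}

\subsection{Simple groups}\label{simple}

We attach parameters $(m,Q)$ to each nonabelian finite simple group $S$. For a group of Lie type, $m$ is the rank of the ambient algebraic group and $Q$ is the usual field parameter, as in $\operatorname{PSU}(m+1,Q)$ or ${}^2B_2(Q)$. The group $A_m$ has parameters $(m,2)$. The sporadic groups, among which we count the Tits group, have parameters $(1,2)$. If $S$ has several names we fix one, regarding $B_m(2^e)$ as symplectic. Put
\[ w(S)=m\log Q,\qquad \ell(x)=\frac{\log|x^S|}{\log|S|}\quad(x\in S).\]
We use the standard estimates (see \cite[Chapter 5]{KL} and \cite{FG1})
\[ |\Out(S)|\le\min\{Q^C,\,C\log|S|\},\qquad k(S)\le CQ^m,\]
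and the fact that $S$ is generated by two elements. We also use the following theorem of Liebeck and Shalev \cite[Theorem 1.1]{LSh}.

\begin{lemma}\label{cover}
If $X$ is a normal subset of $S$ with $|X|>1$, then $X^j=S$ for every integer $j\ge C\log|S|/\log|X|$.
\end{lemma}

The next lemma gathers known facts on small representations. For the defining characteristic see \cite[5.4.6, 5.4.7, 5.4.11, 5.4.13]{KL}. For other characteristics see the Landazuri--Seitz bounds \cite[5.3.9]{KL}, and for alternating groups see \cite{J,W}.

\begin{lemma}\label{reps}
Let $L\le\GL(d,q)$ be quasisimple and absolutely irreducible, where $q$ is a power of $p$, and let $S=L/Z(L)$.
\begin{enumerate}
\item If $S$ is of Lie type in characteristic $p$, there is an integer $e\ge1$ with $Q\le q^e$ and $(m+1)^e\le d$. If moreover $d=m+1$, then $L$ is $\SL(d,Q)$, or $\SU(d,Q)$ with $d\ge3$, in its natural representation.
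\item If $S=A_m$, then $m\le Cd$. If $S$ is sporadic or of Lie type in another characteristic, then $w(S)\le C\log d$.
\item If $d\le am$ and $m$ is large enough in terms of $a$, then either $L$ is a group $\SL$, $\SU$, $\Sp$ or $\Omega$ in its natural representation, or $L=A_m$ on its fully deleted permutation module.
\end{enumerate}
Representations are described up to automorphisms of $L$ and extension of scalars. By (1) and (2), $w(S)\le Cd\log q$ in all cases.
\end{lemma}

Finally, a simple group has few small classes.

\begin{lemma}\label{small}
If $1\ne x\in S$, then $\ell(x)\ge1/(Cm)$. For every $\theta\ge0$, at most $\exp(C\theta w(S))$ classes of $S$ have $\ell(x)\le\theta$.
\end{lemma}

\begin{proof}
If $m$ is below a given absolute bound, then $|S|\le Q^C$ and proper subgroups have index at least $Q^{1/C}$. So $\ell(x)\ge1/C$ for $x\ne1$, and both claims follow from $k(S)\le CQ^m$. Hence we may take $S$ to be alternating or classical, with $m$ large.

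For $S=A_m$, let $s(x)$ be the number of points moved by $x$. For classical $S$, let $s(x)$ be the least codimension of an eigenspace, over the algebraic closure, of a lift of $x$ to the natural module $U$. It is enough to show that
\begin{enumerate}
\item[(a)] $\ell(x)\ge s(x)/(Cm)$;
\item[(b)] for each integer $s\ge1$, at most $Q^{Cs}$ classes have $s(x)\le s$.
\end{enumerate}

Let $S=A_m$. A permutation of $s$ points without fixed points has at most $s/2$ cycles, so its centralizer in $S_s$ has order at most $s^{s/2}$. Thus if $s=s(x)$, then
\[ 2|x^S|\ge \frac{m!}{(m-s)!\,s^{s/2}}\ge\Bigl(\frac{\sqrt m}{3}\Bigr)^s,\]
which gives (a). The number of classes in (b) is at most twice the number of partitions of $s$, so at most $2^{s}$.

Let $S$ be classical. Then (a) is proved in \cite[Section 6]{LT}. In (b) we may assume $s<m/4$, since $k(S)\le CQ^m$. Let $I$ be the full isometry group of $U$, or the general linear group in the linear case. If $s(x)\le s$, a lift $\hat x$ has a unique eigenvalue $\lambda$ whose eigenspace has codimension at most $s$. By uniqueness $\lambda$ is a scalar in $I$. So $y=\lambda^{-1}\hat x$ lies in $I$, and $\dim[y,U]\le s$.

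There is a $y$-invariant decomposition $U=U'\oplus U''$, orthogonal if there is a form, with $\dim U'=2s$ and $y$ trivial on $U''$. Indeed, if there is a form, take $U'$ nondegenerate and containing $[y,U]$. Otherwise take $U'$ containing $[y,U]$ and a complement to $C_U(y)$. By Witt's lemma, $I$ has at most two orbits on such decompositions. The isometry group of $U'$ has at most $Q^{Cs}$ classes \cite{FG1}, so there are at most $Q^{Cs}$ possibilities for the $I$-class of $y$. Each accounts for at most $|I:[I,I]|\le\max\{4,Q+1\}$ classes of $S$. This proves (b).
\end{proof}

\section{$\mathrm{A}\GaL$ and related groups}\label{linear}

Here we extend Lemma \ref{FG}(3) to semilinear groups, and then treat $\SL(n,q)$ on two natural modules. Let $V=\F_q^n$.

\begin{lemma}\label{fix}
At most $q^{n-d}$ classes of $\GL(n,q)$ have $\dim C_V(x)=d$. If $\SL(n,q)\le G\le\GL(n,q)$, each class of $\GL(n,q)$ contains at most $n$ classes of $G$.
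\end{lemma}

\begin{proof}
By the rational canonical form, the class of $x$ is determined by $d$ and the class of the map induced on $V/C_V(x)$. So the first claim follows from Lemma \ref{FG}(1). The second holds because $\SL(n,q)$ and the scalars generate a subgroup of index at most $n$.
\end{proof}

\begin{prop}\label{gamma}
Let $\SL(n,q)\le G\le\GaL(n,q)$, with $n\ge1$ and $q^n$ sufficiently large. Then $k(GV)\le|V|$ unless $n\ge2$ and $G=\GL(n,q)$.
\end{prop}

\begin{proof}
Let $G_0=G\cap\GL(n,q)$ and $f=|G:G_0|$. By Lemma \ref{FG}(3) we may assume $f\ge2$. Then $q\ge4$, so $k(G_0V)\le\frac43|V|$ by Lemma \ref{FG}.

Let $y\in G\setminus G_0$, and let $\F_{q_0}$ be the fixed field of its field automorphism, so that $q_0\le q^{1/2}$. An element $x\in G_0$ commutes with exactly $|C_{G_0}(x)|$ elements of $yG_0$ if its class is $y$-invariant, and with none otherwise. Lemma \ref{pairs}, with \eqref{semi} applied to $V/[x,V]$, therefore gives
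\[ k_y(G_0V)\le\sum_x|C_V(x)|^{1/2},\]
summed over representatives of the $y$-invariant classes of $G_0$. The invariant factors of such an $x$ have coefficients in $\F_{q_0}$, so $x$ is $\GL(n,q)$-conjugate to an element of $\GL(n,q_0)$. By Lemma \ref{fix},
\[ k_y(G_0V)\le n\sum_{d=0}^nq_0^{n-d}q^{d/2}\le n(n+1)|V|^{1/2}.\]
Now Lemma \ref{basic}(3) gives $k(GV)\le\frac23|V|+2fn(n+1)|V|^{1/2}$. Since $fn\le\log_2|V|$, this is at most $|V|$ when $|V|$ is large.
\end{proof}

\begin{lemma}\label{two}
Let $L=\SL(n,q)$ with $n\ge5$, and let $V'$ be the twist of $V$ by an automorphism of $L$. Then $k(L(V\oplus V'))\le(n+1)^3q^{n+1}$.
\end{lemma}

\begin{proof}
Let $x\in L$. Its centralizer in $L$ has index less than $q$ in its centralizer in $\GL(n,q)$, so it has at most $(n+1)q$ orbits on $V/[x,V]$ by Lemma \ref{FG}(1). Automorphisms of $L$ preserve dimensions of fixed spaces. So for the module $V\oplus V'$ we have $\omega(x)\le(n+1)q\,|C_V(x)|$. By Lemma \ref{fix}, the sum of $|C_V(x)|$ over the classes of $L$ is at most $n(n+1)q^n$. Now use \eqref{orbit}.
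\end{proof}

\section{Primitive groups}\label{prim}

In this section $H\le\GL(V)$ is primitive and $G$ is subnormal in $H$. Section \ref{structure} recalls the standard structure theory of such groups, Section \ref{eigen} bounds eigenspaces, and Section \ref{primbound} proves Theorem \ref{A}.

\subsection{Structure}\label{structure}

Choose a subfield $F=\F_q$ of $\End(V)$ which is maximal among those normalized by $H$, and let $n=\dim_FV$. Thus $H\le\GaL(n,q)$. Put $H_0=H\cap\GL(n,q)$ and $G_0=G\cap H_0$. Scalars, ranks and eigenvalues will be taken over $F$.

Suppose $Y\le H_0$ is normal in $H$, and let $F[Y]$ be its span in $\End(V)$. This algebra is semisimple because $H$ is irreducible. It is simple because $H$ is primitive, and its center is $F$ by maximality. So it is a full matrix algebra over $F$. In particular, if $Y$ is abelian then it consists of scalars.

Let $R$ be the Fitting subgroup of $H_0$, with $F[R]\cong M_{n_0}(F)$. Then $Z(R)=H\cap F^*$. Also $R$ has class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and noncentral. Coset representatives for $Z(R)$ in $R$ span $F[R]$. They are eigenvectors for conjugation by $R$ with distinct characters, so $|R:Z(R)|=n_0^2$.

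Let $L_1,\dots,L_r$ be the components (subnormal quasisimple subgroups) of $G$. Let $S_i=L_i/Z(L_i)$ have parameters $(m_i,Q_i)$, and put $w_i=w(S_i)$. The $L_i$ are components of $H$, and the product $E(H)$ of all components of $H$ lies in $H_0$. The algebra $F[L_i]$ is semisimple by Clifford's theorem, and its center is central in $F[E(H)]$. Hence $F[L_i]\cong M_{n_i}(F)$ with $n_i\ge2$. That is, $V$ is a sum of $n/n_i$ copies of one absolutely irreducible $FL_i$-module. These matrix algebras commute with each other and with $F[R]$, so
\begin{equation}\label{dims}
n_0n_1\cdots n_r\le n.
\end{equation}
Order the components so that $n_1\ge\dots\ge n_r$, and put $b=n/n_1$. Then $n_i\le\sqrt n$ for $i\ge2$. If $r=0$, put $b=n$ and omit all terms involving $S_1$ below. Set
\[ Z=G\cap F^*,\qquad K=ZL_1\cdots L_r,\qquad\text{so that}\qquad K/Z\cong S_1\times\dots\times S_r.\]

A component of $H$ lies in $G$ or centralizes $G$, and the generalized Fitting subgroup $RE(H)$ of $H_0$ contains its centralizer in $H_0$ \cite[Section 31]{A}. Therefore
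\begin{equation}\label{cent}
C_{G_0}(RL_1\cdots L_r)=Z.
\end{equation}

\begin{lemma}\label{index}
$\log|G:K|\le\log|\Out(S_1)|+C\log^2(2+b\log q)$.
\end{lemma}

\begin{proof}
By \eqref{cent}, an element of $G_0$ which centralizes $R$ and induces an inner automorphism on each $L_i$ lies in $K$. So
\[ |G:K|\le|G:G_0|\cdot|G_0:C_{G_0}(R)|\cdot r!\,\prod_i|\Out(S_i)|.\]
The first factor is at most $\log_2q$. The second is at most
\[ |\operatorname{Aut}(R/Z(R))|\,|\operatorname{Hom}(R/Z(R),Z(R))|\le\exp(C\log^2(2b)),\]
since $|R:Z(R)|\le b^2$ and $Z(R)$ is cyclic. By \eqref{dims} we have $r\le1+\log_2b$, and $|\Out(S_i)|\le C\log|S_i|\le Cb^2\log q$ for $i\ge2$. The lemma follows.
\end{proof}

\subsection{Eigenspaces}\label{eigen}

For $x\in\GL(n,q)$ let $\nu(x)=\min_{\lambda\in F^*}\rank(x-\lambda)$. This is a class function which depends only on $x$ modulo scalars. It satisfies
\[ \nu(xy)\le\nu(x)+\nu(y),\qquad \nu([x,y])\le\rank([x,y]-1)\le2\nu(x).\]
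It is a familiar idea to bound $\nu(x)$ by generating a simple group with conjugates of $x$; see \cite{GS}. Lemma \ref{cover} gives a version which improves with the size of the class.

\begin{lemma}\label{nu}
\begin{enumerate}
\item If $x\in K$ has image $(x_1,\dots,x_r)$ in $K/Z$, then $\nu(x)\ge n\ell(x_i)/C$ for each $i$.
\item If $x\in G_0\setminus Z$, then either $\nu(x)\ge n/4$, or for some $i\ge1$ we have
\[ \nu(x)\ge\max\{n/(4n_i),\ n/(Cm_i)\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $x_i\ne1$. The elements $u\in S_i$ with $\nu(u)\le2\nu(x)$ form a normal subset. It contains the $|x_i^{S_i}|$ commutators $[x_i,y]$ with $y\in S_i$. By Lemma \ref{cover}, every $u\in S_i$ has $\nu(u)\le C\nu(x)/\ell(x_i)$. Choose generators $u,v$ of $S_i$. Since $L_i$ fixes no line in $V$, their lifts have no common eigenvector. So $\nu(u)+\nu(v)\ge n$, and (1) follows.

(2) By \eqref{cent}, $x$ fails to centralize $R$ or some $L_i$. In the first case, some commutator $[x,u]$ or $[[x,u],v]$ with $u,v\in R$ is a scalar other than $1$, so $n\le4\nu(x)$.

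In the second case, some $y=[[x,u],v]$ with $u,v\in L_i$ is a noncentral element of $L_i$. Indeed, if $x$ normalizes $L_i$ then it acts nontrivially on $S_i$, and if not then $[[x,u],v]=[u,v]$. The element $y$ is nonscalar on each of the $n/n_i$ irreducible summands for $L_i$, so $\nu(y)\ge n/n_i$. Also $\nu(y)\ge n/(Cm_i)$ by (1) and Lemma \ref{small}. Finally $\nu(y)\le4\nu(x)$.
\end{proof}

\subsection{Bounds on $k(GV)$}\label{primbound}

Together with $k(GV)$ we estimate the following invariant of the abstract group $G$, which is needed in Section \ref{cr}:
\[ h(G)=|G|\prod_{i=1}^r\frac{k(S_i)}{|S_i|}=|G:K|\,|Z|\prod_{i=1}^rk(S_i).\]

\begin{theorem}\label{main}
Suppose that $G$ does not contain $\SL(n,q)$. Then, as $|V|\to\infty$ and uniformly in $H$ and $G$,
\[ k(GV)=|V|/|G|+o(|V|)\qquad\text{and}\qquad h(G)=o(|V|).\]
\end{theorem}

\begin{proof}
Note that $n\ge2$. It suffices to show that every sequence of examples with $|V|\to\infty$ has a subsequence along which the conclusion holds. So we may assume that one of the following three cases occurs.

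\medskip
\emph{Case 1: $n$ is constant and $q\to\infty$.} Implied constants may depend on $n$. Let $J$ be the set of $i$ for which $S_i$ is of Lie type in characteristic $p$, and put $X=Z\prod_{i\in J}L_i$. The other $S_i$ have bounded order by Lemma \ref{reps}(2). Since $|\Out(S_1)|=O(\log q)$, Lemma \ref{index} gives $|G:X|=q^{o(1)}$.

We claim that $\prod_{i\in J}Q_i^{m_i}\le q^{n-3/2}$. By Lemma \ref{reps}(1) and \eqref{dims}, there are integers $e_i\ge1$ with $Q_i\le q^{e_i}$ and $\prod_{i\in J}(m_i+1)^{e_i}\le n$. Hence $\sum_{i\in J}m_ie_i\le n-2$, unless $J=\{1\}$ and $n_1=n=m_1+1$. In that event $L_1$ is $\SL(n,Q_1)$ or $\SU(n,Q_1)$, and its traces generate a subfield of $F$ of order $Q_1$ or $Q_1^2$ respectively. As $L_1\ne\SL(n,q)$, we get $Q_1\le q^{1/2}$. The claim follows because $(n-1)/2\le n-3/2$. Consequently
\[ k(X)=O(q^{n-1/2}),\qquad h(G)\le q^{n-1/2+o(1)}=o(|V|).\]

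Next we show that only $O(1)$ classes of $X$ have a given characteristic polynomial. The group $X$ is a quotient of $\hat X=Z\times\prod_{i\in J}\hat L_i$ by a central subgroup of bounded order, where the $\hat L_i$ are simply connected groups of Lie type of bounded rank. Each $\hat L_i$ has $O(1)$ classes of maximal tori, and the centralizer of a semisimple element has $O(1)$ unipotent classes (see \cite{Ca}). So there are $O(1)$ abelian $p'$-subgroups $T\le\hat X$ such that each element of $\hat X$ is conjugate to one with Jordan decomposition $su$, where $s$ lies in some $T$. For given $s$ there are $O(1)$ choices for $u$ up to conjugacy in the centralizer of $s$. The image of $T$ is diagonalizable over $\overline F$, so at most $n!$ of its elements share a characteristic polynomial. Since $su$ and $s$ have the same characteristic polynomial, the assertion follows.

We now apply \eqref{orbit} to $X$. Let $d$ be the multiplicity of $1$ as a root of the characteristic polynomial of $x\in X$.
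\begin{itemize}
\item If $d=0$, then $\omega(x)=1$.
\item If $0<d<n$, there are $O(|Z|q^{n-d-1})$ classes, since the determinant takes at most $|Z|$ values on $X$. Each has $\omega(x)\le1+q^d/|Z|$, since $Z$ acts semiregularly on the nonzero vectors of $V/[x,V]$.
\item If $d=n$ and $x\ne1$, there are $O(1)$ classes, each with $\omega(x)\le q^{n-1}$.
\item Finally, $\omega(1)\le|V|/|X|+q^{n-1}$.
\end{itemize}
Adding these contributions gives
\[ k(XV)\le|V|/|X|+k(X)+O(q^{n-1})=|V|/|X|+O(q^{n-1/2}).\]
If $|G|>q^{1/4}$, then $k(GV)\le|G:X|k(XV)\le|V|q^{-1/4+o(1)}$. If $|G|\le q^{1/4}$, then \eqref{crude} gives $k(GV)\le|V|/|G|+2|V|q^{-1/4}$. Since $k(GV)\ge|V|/|G|$, either bound suffices.

\medskip
\emph{Case 2: $n\to\infty$ and $\sum_iw_i=o(\log|V|)$.} Let $\mu$ be the minimum of $|V|^{1/2}$ and the numbers $q^{\nu(x)}$ with $x\in G_0\setminus Z$. By \eqref{semi}, $|C_V(x)|\le|V|/\mu$ for all $1\ne x\in G$. Lemma \ref{nu}(2) gives $\log\mu\ge\frac14b\log q$. Since $n_i\le\sqrt n$ for $i\ge2$, it also gives
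\[ \log\mu\ge\min\Bigl\{\frac{\sqrt n\log q}4,\ \frac{\log|V|}{Cw_1}\log Q_1\Bigr\}.\]
Both terms on the right tend to infinity. Moreover $\log|\Out(S_1)|$ is negligible compared with each of them, because $|\Out(S_1)|\le\min\{Cn^2\log q,\,Q_1^C\}$. So by Lemma \ref{index},
\[ \mu\to\infty,\qquad|G:K|=\mu^{o(1)}.\]
In particular $k(K)\le h(G)\le\mu^{o(1)}q\exp(C\sum_iw_i)=|V|^{o(1)}$.

By Lemmas \ref{nu}(1) and \ref{small}, the number of classes of $K/Z$ with $\nu(x)=s$ is at most $\exp(Cs\sum_iw_i/n)$. Far enough along the sequence, this is at most $q^{s/4}$ for all $s$. If $\nu(x)=s\ge1$, then $x$ has at most $s+1$ eigenvalues in $F$. So at most $s+1$ elements of $xZ$ fix a nonzero vector, and each of them fixes at most $q^{n-s}$ vectors. Summing over representatives of the nontrivial classes of $K$, we get
\[ \sum_{x\ne1}|C_V(x)|\le k(K)+|V|\sum_{s:\ q^s\ge\mu}(s+1)q^{-3s/4}=O(|V|\mu^{-1/2}).\]
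Thus $k(KV)\le|V|/|K|+O(|V|\mu^{-1/2})$ by \eqref{crude}.

If $|G|>\mu^{1/2}$, then $k(GV)\le|G:K|k(KV)\le|V|\mu^{-1/2+o(1)}$. If $|G|\le\mu^{1/2}$, then \eqref{crude} gives $k(GV)\le|V|/|G|+2|V|\mu^{-1/2}$. Again either bound suffices.

\medskip
\emph{Case 3: $n\to\infty$ and $\sum_iw_i\ge2\delta\log|V|$ for a fixed $\delta>0$.} Implied constants may depend on $\delta$. By Lemma \ref{reps},
\[ \sum_{i\ge2}w_i\le C\sqrt n\,\log n\,\log q=o(\log|V|).\]
So we may assume that $w_1\ge\delta n\log q$. Write $L,m,Q$ for $L_1,m_1,Q_1$.

By Lemma \ref{reps}(2), for large $n$ the group $S_1$ is alternating or of Lie type in characteristic $p$. If it is alternating, then $\delta n\log_2q\le m\le Cn$, so $q$ is bounded. If it is of Lie type, then $me\ge\delta n$ and $(m+1)^e\le n$, with $e$ as in Lemma \ref{reps}(1). For $e\ge2$ this would give $\delta n\le\sqrt n\log_2n$, so $e=1$. In both cases $m\ge\delta n$, and Lemma \ref{reps}(3) applies. Also $n_1\ge m/C>\sqrt n$, so $L$ is normal in $G$.

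Thus $V\cong U^a$ as an $\F_pL$-module, where $U$ is the natural module of the classical group $L$, or the fully deleted permutation module of $L=A_m$ over $\F_p$. We have $|U|\ge Q^{m/2}$, so $a\le2/\delta$ and $Q=|U|^{o(1)}$. The field $\End_L(U)$ has order $Q^{O(1)}$. Hence
\[ |G:L|\le|\Out(S_1)|\,|\GL(a,\End_L(U))|=|U|^{o(1)}.\]

We claim that $k(LV)\le|V|\,|U|^{-1/2+o(1)}$. By Lemma \ref{basic}(2), $k(LV)\le k(LU^j)|U|^{a-j}$ for $1\le j\le a$.
\begin{itemize}
\item If $L$ is unitary, symplectic or orthogonal, it has index at most $\max\{4,Q+1\}$ in the isometry group. So $k(LU)\le|U|^{1/2+o(1)}$ by Lemmas \ref{FG}(4) and \ref{basic}(1).
\item If $L=A_m$, then $LU$ is a quotient of a subgroup of index $2p$ in $C_p\wr S_m$. The classes of this wreath product correspond to $p$-tuples of partitions of total size $m$. As $p$ is bounded, $k(LU)\le\exp(O(\sqrt m))=|U|^{o(1)}$.
\item Let $L=\SL(m+1,Q)$. If $a=1$, then $V$ is an absolutely irreducible $FL$-module, so $F=\End_L(U)$ and $L=\SL(n,q)$. This is excluded, so $a\ge2$. Now $k(LU^2)\le|U|^{1+o(1)}$ by Lemma \ref{two}.
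\end{itemize}
This proves the claim, and so $|V|/|G|\le k(GV)\le|G:L|k(LV)=o(|V|)$. Since $|Z(L)|\le Q+1$, we also get
\[ h(G)\le|G:L|\,|Z(L)|\,k(S_1)\le|U|^{o(1)}k(LV)=o(|V|).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (2) is contained in Theorem \ref{main}. For part (1), Proposition \ref{gamma} covers the groups containing $\SL(n,q)$. For the others, either $G=1$ and $k(GV)=|V|$, or $k(GV)\le(\frac12+o(1))|V|$ by Theorem \ref{main}. The last assertion follows from (1) and Lemma \ref{FG}(2).
\end{proof}

In the exceptional case $G=\GL(n,q)$, the proof shows that $H\le\GaL(n,q)$. Also, by Lemma \ref{FG}(1), $k(G)\le|V|$ holds without exception once $|V|>M$.

\section{Completely reducible groups}\label{cr}

Section \ref{moved} shows that an element which moves the primitive summands fixes few classes. Section \ref{crbound} uses this in an induction which loses no constant factor.

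Fix a decomposition $V=W_1\oplus\dots\oplus W_t$ and primitive groups $H_i\le\GL(W_i)$. Call $G\le\GL(V)$ \emph{admissible} if it permutes the $W_i$ and, for each $i$, the stabilizer of $W_i$ induces a subnormal subgroup of $H_i$. Normal subgroups of admissible groups are admissible.

Suppose that $G$ is admissible and $V=V_1\oplus V_2$, where each $V_j$ is a $G$-invariant sum of some of the $W_i$. Let $G_1$ be the group induced by $G$ on $V_1$, and let $G_2=C_G(V_1)$. Then $G_j$ is admissible on $V_j$, and $G_2V_2$ is normal in $GV$ with quotient $G_1V_1$. If $y\in\GL(V)$ normalizes $G$ and preserves $V_1$ and $V_2$, then Lemma \ref{basic}(2) gives
\begin{equation}\label{split}
k_y(GV)\le k_y(G_1V_1)\max_{z\in yG}k_z(G_2V_2).
\end{equation}
Here we used that translations induce inner automorphisms of $G_2V_2$.

\subsection{Elements which move every summand}\label{moved}

In this subsection $B$ is admissible and stabilizes each $W_i$, and $y\in\GL(V)$ normalizes $B$ and permutes the $W_i$. Let $N_i$ be the group induced by $B$ on $W_i$.

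\begin{lemma}\label{cycle}
If $y$ permutes the $W_i$ transitively, then $k_y(B)\le h(N_1)$.
\end{lemma}

\begin{proof}
Let $E_i$ be the product of the components of $N_i$, and write $E_1/Z(E_1)=S_1\times\dots\times S_r$. Put $D=B\cap\prod_iE_i$ and $Y=B\cap\prod_iZ(E_i)$. These are $y$-invariant normal subgroups of $B$.

Each $z\in yB$ is transitive on the $W_i$. So a fixed point of $z$ in $B/D\le\prod_iN_i/E_i$, or in $Y$, is determined by its first coordinate. Since $k_z$ is an average of centralizer orders, we get
\[ k_z(B/D)\le|N_1:E_1|,\qquad k_z(Y)\le|Z(E_1)|.\]

The image of $D$ in each $E_i/Z(E_i)$ is normal. So $D/Y$ is a subdirect product of nonabelian simple groups, and hence is a direct product of simple groups $T_j$. Each $S_i$ receives a nontrivial projection from at most one $T_j$, and then $T_j\cong S_i$. Every $z$-orbit on the $T_j$ has a member which projects nontrivially to some $S_i$. A $z$-invariant class of $D/Y$ is determined by its coordinates in one member of each orbit. Thus $k_z(D/Y)\le\prod_ik(S_i)$.

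The product of these three bounds is $h(N_1)$, so Lemma \ref{basic}(2) finishes the proof.
\end{proof}

\begin{prop}\label{fpf}
For each $\varepsilon>0$ there is $M_\varepsilon$ with the following property. If $|W_i|>M_\varepsilon$ for all $i$, and $y$ stabilizes no $W_i$, then $k_y(BV)\le\varepsilon^t|V|$.
\end{prop}

\begin{proof}
By \eqref{split} and induction on the number of cycles, we may assume that $y$ is transitive on the $W_i$, with $t\ge2$. Write $W=W_1$ and $N=N_1$, and let $W=\F_q^n$ be the structure attached to $H_1$ in Section \ref{structure}. It suffices to prove that, uniformly as $|W|\to\infty$,
\begin{equation}\label{goal}
k_y(BV)=o\bigl(|W|^{\min\{t,3\}}\bigr),
\end{equation}
because $(\varepsilon|W|)^t\ge(\varepsilon|W|)^3$ when $t\ge3$ and $\varepsilon|W|\ge1$. As before, we may argue along a subsequence.

Let $(z,x)\in yB\times B$ be a commuting pair. Since $W$ maps onto $V/[z,V]$, we have
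\[ |V:[z,V]+[x,V]|\le|W:[x,W]|=|C_W(x)|.\]
If $x\ne1$, then $x$ is nontrivial on $W$ because it commutes with $z$. So $|C_W(x)|\le|W|q^{-1/2}$. There are $|B|k_y(B)$ commuting pairs in all, and $|B|$ of them have $x=1$. Lemmas \ref{pairs} and \ref{cycle} now give
\[ k_y(BV)\le|W|+h(N)\,|W|\,q^{-1/2}.\]

If $N$ does not contain $\SL(n,q)$, then $h(N)=o(|W|)$ by Theorem \ref{main}, and \eqref{goal} follows. If $N$ contains $\SL(n,q)$, then Lemma \ref{FG}(1) gives
\[ h(N)\le(\log_2q)\cdot q\cdot n\cdot k(\operatorname{PSL}(n,q))\le2.5\,n\,|W|\log_2q.\]
This proves \eqref{goal} when $t\ge3$, and also when $n$ is bounded.

It remains to treat $t=2$ with $N\ge\SL(n,q)$ and $n\to\infty$. Let $L_i\cong\SL(n,q)$ and $D$ be the last terms of the derived series of $N_i$ and of $B$. Then $D$ is a subdirect subgroup of $L_1\times L_2$. It is perfect, and $\SL(n,q)$ is quasisimple with trivial Schur multiplier for $n\ge5$. So either $D=L_1\times L_2$, or $D$ is the graph of an isomorphism $L_1\to L_2$. In the latter case the normalizer of $D$ in $L_1\times L_2$ is $DZ(L_1)$. As $|N_i:L_i|\le q^2$, in both cases $|B:D|\le q^5$.

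Let $z\in yB$. If $D$ is a graph, then $k_z(DV)\le k(DV)\le(n+1)^3q^{n+1}$ by Lemma \ref{two}. Otherwise $z$ interchanges the factors of $DV=L_1W_1\times L_2W_2$. Then $k_z(DV)\le k(L_1W_1)$, which satisfies the same bound. By Lemma \ref{basic}(2),
\[ k_y(BV)\le(n+1)^3q^{n+6}=o(|W|^2).\qedhere\]
\end{proof}

\subsection{Bounds on $k(GV)$ and $k(G)$}\label{crbound}

We need two facts about permutation groups.

\begin{lemma}\label{perm}
Let $P$ be a permutation group of degree $u$. Then $k(P)\le2^u$. If $P$ is primitive, then at most $21^s$ of its classes consist of elements moving exactly $s$ points.
\end{lemma}

\begin{proof}
The first claim is in \cite{LP}. For the second, let $s\ge2$. If $P\ge A_u$, the number of classes in question is at most twice the number of partitions of $s$. Otherwise every nonidentity element moves at least $2(\sqrt u-1)$ points \cite{LSa}, so we may assume $\sqrt u\le s$. By \cite{Ma}, $k(P)$ is at most the number of partitions of $u$, and this is less than $\exp(3\sqrt u)\le21^s$.
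\end{proof}

Define $\rho_i$ by \eqref{rho}, and put $\beta=|V|\prod_i\rho_i$. From now on fix $\varepsilon=1/200$, and take $M\ge M_\varepsilon$ large enough for Theorem \ref{A}.

\begin{theorem}\label{adm}
Let $G$ be admissible, and suppose that $|W_i|>M$ for all $i$. Then $k(GV)\le\beta$ and $k(G)\le|V|$. If $G$ moves some $W_i$, then $k(GV)\le\frac34\beta$.
\end{theorem}

\begin{proof}
We use induction on $t$. The case $t=1$ is Theorem \ref{A}, together with the remarks after its proof.

Suppose that $G$ is intransitive on the $W_i$. Let $V_1$ be the sum of a longest orbit and $V_2$ the sum of the rest. Then $k(GV)\le k(G_1V_1)k(G_2V_2)$ and $k(G)\le k(G_1)k(G_2)$, and all the claims follow by induction.

Now let $G$ be transitive, with $t>1$. Choose a system of at least two blocks, possibly singletons, on which $G$ induces a primitive permutation group $P=G/B$. The kernel $B$ is admissible and intransitive. So $k(BV)\le\beta$ and $k(B)\le|V|$ by the previous paragraph.

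Let $g\in G\setminus B$ move exactly $s$ blocks. Let $V_2$ be the sum of the $W_i$ in these blocks, say $T$ in number, so that $T\ge s\ge2$. Let $V_1$ be the sum of the other $W_i$, and define $B_1$ and $B_2$ as for \eqref{split}. Let $A$ be the subgroup of $B_2$ stabilizing every $W_i$. No element of $gB$ stabilizes any $W_i\le V_2$. So for $z\in gB$, Lemmas \ref{basic}(2) and \ref{perm} and Proposition \ref{fpf} give
\[ k_z(B_2)\le k_z(B_2V_2)\le k(B_2/A)\max_{z'\in zB_2}k_{z'}(AV_2)\le(2\varepsilon)^T|V_2|\le(2\varepsilon)^s|V_2|.\]
Apply the induction hypothesis to $B_1$, unless $V_1=0$. By \eqref{split} and Lemma \ref{basic}(2) we obtain
\[ k_g(BV)\le(2\varepsilon)^s\beta,\qquad k_g(B)\le(2\varepsilon)^s|V|.\]
By Lemmas \ref{basic}(3) and \ref{perm}, both $k(GV)/\beta$ and $k(G)/|V|$ are therefore at most
\[ \frac12+2\sum_{s\ge2}(42\varepsilon)^s<\frac34.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
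We prove the bounds for every admissible $G$. Let $V_1$ be the sum of the $W_i$ with $|W_i|>M$, and let $V_2$ be the sum of the other $t_0$. The subgroup of $G_2$ which stabilizes every $W_i$ has order at most $(M!)^{t_0}$. So Lemmas \ref{basic}(2) and \ref{perm} give
\[ k(G_2)\le k(G_2V_2)\le(2M\cdot M!)^{t_0}.\]
Now apply Theorem \ref{adm} to $G_1$, and use Lemma \ref{basic}(2) once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The group $G\F_q^*$ is completely reducible over $\F_p$. Choose the $W_i$ and $H_i$ for this group. Its normal subgroup $G$ is then admissible. If $0\ne v\in W_i$, then $\F_qv$ is an additive group contained in $\bigcup_jW_j$, so it lies in $W_i$. Thus $W_i$ is an $\F_q$-subspace, of dimension $d_i$ say, and $t\le n$.

Since $\rho_i<2$, part (1) follows from the proof of Theorem \ref{B}. If $q>M$, then Theorem \ref{adm} applies to $G$. We may assume $M\ge9$, so that a $p$-solvable $H_i$ has $\rho_i=1$. This gives (2).

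For (3), put
\[ \alpha=\rho(2,q)=1+q^{-1}-q^{-2},\qquad \gamma=\rho(3,q)=1+q^{-1}-q^{-3}.\]
For large $q$ we have
\[ 1<\alpha<\gamma<q/(q-1)<\alpha^2,\qquad\gamma^2<\alpha^3.\]
Suppose that $\rho_i=\rho(n',q')>1$. Since $H_i\ge\GL(n',q')$ centralizes $\F_q$, the field $\F_{q'}$ contains $\F_q$. Hence $d_i\ge2$. Moreover $\rho_i=\alpha$ if $d_i=2$, and $\rho_i=\gamma$ if $d_i=3$. If $d_i\ge4$, then $\rho_i<\alpha^2$ by Lemma \ref{FG}(2).

It follows that $\prod_i\rho_i\le\alpha^a\gamma^j$ for some integers $a\ge0$ and $j\in\{0,1\}$ with $2a+3j\le n$. The largest value of $\alpha^a\gamma^j$ is $\alpha^{n/2}$ for even $n$ and $\gamma\alpha^{(n-3)/2}$ for odd $n$. This gives the stated bound, and the stated groups attain it.

Conversely, suppose that equality holds. The inequalities above are strict, so every $\rho_i$ exceeds $1$, and every $d_i$ equals $2$ apart from a single $3$ when $n$ is odd. By Theorem \ref{adm}, $G$ stabilizes each $W_i$. Taking $V_2=W_i$ in \eqref{split} shows that $k(G_2W_i)=\rho_i|W_i|$. So $G_2=\GL(d_i,q)$ by Theorem \ref{A}. This holds for every $i$, and hence $G=\prod_i\GL(d_i,q)$.
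\end{proof}

\end{document}
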